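\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ec}{Ec}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\se}{se}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\tu}{\tilde u}

\title{Optimal Error Estimates for the Large Parameter Expansions\\ of the Lam\'e and Mathieu Functions and their Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the Lam\'e and Mathieu equations have divergent expansions in a large parameter. In the first part of this paper we find the exact order of the error in these expansions as a function of both the parameter and the number of terms. We also find the complete asymptotic expansion of the late coefficients. It is governed by the square of the band width, as formal instanton calculations predict. For imaginary modulus we prove that there is a second, ``ghost instanton'', contribution, as predicted by Ba\c{s}ar, Dunne and \"Unsal. In the second part we expand the eigenfunctions to all orders on the whole real interval, with polynomial coefficients. The error is bounded by a multiple of the largest value of the first neglected term, and it becomes exponentially small at optimal truncation.

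\medskip\noindent
\emph{Key words:} Lam\'e functions; Mathieu functions; late terms; optimal truncation.
\end{abstract}

\section{Introduction}

We study Lam\'e's equation
\begin{equation}\label{lame}
w''+\bigl(h-\nu(\nu+1)k^2\sn^2(z,k)\bigr)w=0,\qquad 0<k<1,
\end{equation}
for large $\nu$. Its periodic solutions $\Ec_\nu^m(z,k^2)$ and $\Es_\nu^{m+1}(z,k^2)$ belong to the eigenvalues $h=a_\nu^m$ and $h=b_\nu^{m+1}$, see \cite[\S29.3]{DLMF}. We keep $m\ge0$ fixed. The usual large parameter is $\kappa=k\sqrt{\nu(\nu+1)}$, but the formulas are simpler in terms of
\[
\La=k\bigl(\nu+\tfrac12\bigr),\qquad \kappa^2=\La^2-\tfrac14k^2 .
\]

Mathieu's equation
\begin{equation}\label{mathieu}
w''+(\lambda-2q\cos2z)w=0
\end{equation}
is a limiting case. If $k\to0$ with $\La=2\sqrt q$ fixed, then $a_\nu^m-2q$ and $b_\nu^{m+1}-2q$ tend to the Mathieu eigenvalues $a_m$ and $b_{m+1}$. The Lam\'e functions tend to $\ce_m$ and $\se_{m+1}$, evaluated at $\frac\pi2-z$. Our estimates are uniform as $k\to0$, so they cover both equations.

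Formal expansions go back to Goldstein \cite{Gold} for \eqref{mathieu}, and were developed by M\"uller \cite{Mul} for \eqref{lame}. Rigorous results for Mathieu's equation are in \cite{MS,Dun94}. For Lam\'e's equation, Ogilvie and Olde Daalhuis \cite{OOD} proved that for each fixed $n$
\begin{equation}\label{ood}
a_\nu^m,\ b_\nu^{m+1}=(2m+1)\kappa+2\sum_{s=0}^{n-1}\mu_{s+1}\kappa^{-s}+O(\kappa^{-n}).
\end{equation}
For the functions they gave two terms on the whole interval, and any fixed number of terms for $z=O(\kappa^{-1/2})$. Expansions of arbitrary fixed order on larger sets are available from general theories, namely the semiclassical constructions of Helffer and Sj\"ostrand \cite{HS} and Dunster's recent treatment of coalescing turning points \cite{Dun25}. The exponentially small difference $b_\nu^{m+1}-a_\nu^m$ is also well studied, see \cite{Har,Vol04} and \cite[\S29.7]{DLMF}. These results do not give the exact dependence of the error on $n$, which determines the accuracy that the expansions can reach.

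That dependence is tied to the growth of the coefficients. For Mathieu's equation the growth was obtained formally in \cite{DM,SR}, and its relation to the band width is part of the multi-instanton conjectures \cite{ZJ}. For Lam\'e's equation see \cite{BD}. Ba\c{s}ar, Dunne and \"Unsal \cite[\S3.1]{BDU} predicted, and tested numerically, an additional contribution for a potential which amounts to $k^2<0$. To our knowledge these predictions have not been proved.

We use two ideas from earlier work. The first is to recover the coefficients from a discontinuity in the complex parameter plane. It is due to Bender and Wu \cite{BW}, and was made rigorous for other potentials in \cite{HaS,GGHS}. The treatment of the hydrogen molecular ion in \cite{GGHS} is the closest precedent known to us. The second is the use of generalized Lam\'e--Wangerin functions. Volkmer \cite{Vol18} showed that they satisfy symmetric three-term recurrences and are Floquet solutions. Our auxiliary solution is such a function for the complementary modulus.

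\section{Overview}

Let $k'=\sqrt{1-k^2}$, let $K$ and $K'$ be the complete elliptic integrals, and put
\[
\xi=\xi(z)=\int_0^z\sn t\,dt,\qquad S=\xi(2K)=\frac1k\ln\frac{1+k}{1-k},\qquad \ep=(-1)^m .
\]
Both eigenvalues have an expansion $(2m+1)\La+\sum_{s\ge0}c_s\La^{-s}$.

The main result of Part~I is Theorem~\ref{thmE}. It gives the complete expansion of $c_s$ for large $s$, which begins
\[
c_s\sim-\frac{2}{\pi\, m!^2}\Bigl(\frac{8}{k'^2}\Bigr)^{2m+1}\frac{\Gamma(s+2m+2)}{(2S)^{s+2m+2}} .
\]
It also shows that for \emph{every} $n$ the error after $n$ terms is at most a constant times
\[
\frac{\Gamma(n+2m+2)}{(2S\La)^n}+\La^{m+3/2}e^{-S\La},
\]
and that this order is attained for all large $n\le2S\La$. The same holds for the series \eqref{ood}. Theorem~\ref{thmG} gives the late terms for $k^2<0$.

The main result of Part~II is Theorem~\ref{thmF}. It expands the eigenfunctions on all of $[0,K]$, with an error of order $\Gamma(n+m+\frac12)(S\La)^{-n}$ relative to the envelope $e^{-\La\xi}$. This order is also attained.

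The proof compares two eigenvalues. One, $h_*$, is defined for complex $\La$ away from the positive axis. The other, $H$, is a zero of Hill's discriminant and is defined near that axis. An exact identity gives $H-h_*$, and Cauchy's formula then gives the coefficients and the remainders.

Except in Section~\ref{ghost} we assume $0<k\le k_0<1$. Constants, including $C$, $R$, $\La_0$ and $n_0$, depend only on $m$ and $k_0$, and on the number of terms when that is said to be fixed. We write $O^*(f)$ for $O(|\La|^\sigma|f|)$, where the exponent $\sigma$ depends only on $m$ and $k_0$.

\section{Properties of Lam\'e functions}

We recall some facts from \cite[\S\S28.29, 29.3]{DLMF}. The function $\Ec_\nu^m$ is even about $z=K$, with $\Ec_\nu^m(K)>0$. The function $\Es_\nu^{m+1}$ is odd about $z=K$, with negative derivative there. Both satisfy
\begin{equation}\label{norm}
\int_0^K\dn z\;w^2\,dz=\frac\pi4 .
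\end{equation}
The eigenvalues depend continuously on $\La$, and $a_\nu^m<b_\nu^{m+1}$.

Hill's discriminant $\Delta(h,\La)$ is the trace of translation by $2K$ on the space of solutions. It is entire in $h$ and $\La$. The eigenvalues $a_\nu^j$, $b_\nu^{j+1}$, $j\ge0$, are the roots of $\Delta=\pm2$, and a simple root equals exactly one of them. If $w_1$ and $w_2$ are solutions of parities $\ep$ and $-\ep$ with $w_1w_2'-w_1'w_2=1$, then
\begin{equation}\label{disc}
\Delta=2\ep\,(w_1w_2'+w_1'w_2)(K).
\end{equation}

We need one growth estimate for complex $\La$.

\begin{Lemma}\label{growth}
Let $|\La|\ge1$ and $|h|\le(2m+2)|\La|$. For any solution of \eqref{lame} and $z_1,z_2\in[0,2K]$,
\[
|w(z_2)|+|w'(z_2)|=O^*\bigl(e^{|\Re\La|\,|\xi(z_2)-\xi(z_1)|}\bigr)\bigl(|w(z_1)|+|w'(z_1)|\bigr).
\]
\end{Lemma}

\begin{proof}
Put $g=(\sn^2z+|\La|^{-1})^{1/2}$ and $Y_\pm=w'\pm\La gw$. Then $Y_\pm'=\pm\La gY_\pm+O(\La)w$ and $2\La gw=Y_+-Y_-$. Since $g\le\sn z+1/(|\La|g)$, the logarithmic derivative of $(|Y_+|^2+|Y_-|^2)^{1/2}$ is at most $|\Re\La|\sn z+C/g$ in modulus. Finally $\int_0^{2K}dz/g=O(1+\ln|\La|)$.
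\end{proof}

When $h=(2m+1)\La+O(1)$ and $|\La|$ is large, Cauchy's inequalities give the same bound for the first two $h$-derivatives of a solution with fixed initial data.

We also use the Phragm\'en--Lindel\"of principle in the following form. A function which is holomorphic and of exponential type in a half-strip or a quadrant, and is $O(|\La|^p)$ on the boundary, is $O(|\La|^p)$ throughout. In particular, an asymptotic expansion of such a function extends from the two edges of a half-strip to its interior.

\part{The eigenvalues}

\section{Formal expansions}

\subsection*{The $x$-plane}

Let
\[
x=\frac{k'\sn z}{\cn z+\dn z},\qquad Q(x)=\alpha(1+x^4)+\beta x^2,\qquad \alpha=\frac{k'^2}4,\quad \beta=\frac{1+k^2}2 .
\]
Primes denote $z$-derivatives. The standard identities for Jacobian functions give
\begin{equation}\label{xfacts}
x'=\frac{x}{\sn z},\qquad x'^2=Q(x),\qquad x(2K-z)=\frac1{x(z)},\qquad \frac{d\xi}{dx}=\frac xQ .
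\end{equation}
Thus $x$ is odd and increases from $0$ to $\infty$ on $[0,2K)$, with $x(K)=x'(K)=1$. Also $\xi(2K-z)=S-\xi(z)$.

Put $w=e^{-\La\xi}(x')^{1/2}v(x)$ and $X=x\,d/dx$. Using $Q_x^2=4x^2(4\alpha Q+k^2)$, we find that \eqref{lame} becomes
\begin{equation}\label{veq}
\La(2X+1)v-Jv=hv,\qquad Jv=(Qv_x)_x+\bigl(2\alpha x^2+\tfrac12\beta\bigr)v .
\end{equation}
On monomials,
\begin{equation}\label{Jmat}
Jx^j=\alpha j(j-1)x^{j-2}+\beta\bigl(j^2+j+\tfrac12\bigr)x^j+\alpha(j+1)(j+2)x^{j+2}.
\end{equation}
So $J$ has a real symmetric matrix in the basis $x^j$, $j\ge0$. Since $\beta\ge2\alpha$, Gershgorin's theorem shows that its finite sections are bounded below by $-\alpha$.

\subsection*{Polynomial coefficients}

Equation \eqref{veq} has the formal solution
\[
\hat h=(2m+1)\La+\sum_{s\ge0}c_s\La^{-s},\qquad \hat v=\sum_{s\ge0}p_s(x)\La^{-s},
\]
where $p_0=x^m$, the other $p_s$ contain no term $x^m$, and
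\begin{equation}\label{rec}
2(X-m)p_{s+1}=Jp_s+\sum_{j=0}^sc_jp_{s-j}.
\end{equation}
The coefficient of $x^m$ in \eqref{rec} determines $c_s$, and the others determine $p_{s+1}$. Each $p_s$ is a polynomial of parity $\ep$. For $2s\le m$ its lowest term is
\begin{equation}\label{lowest}
\frac{m!}{s!\,(m-2s)!}\Bigl(-\frac\alpha4\Bigr)^sx^{m-2s}.
\end{equation}
The recurrence also makes sense for arbitrary $m$, with $x^{-m}p_s$ a Laurent polynomial in $x^2$. All coefficients are then polynomials in $m$ and $k^2$, and this defines $\partial_m\hat h$. We write the partial sums as
\[
h_n=(2m+1)\La+\sum_{s<n}c_s\La^{-s},\qquad
\phi_n(z)=e^{-\La\xi}(x')^{1/2}\sum_{s<n}p_s(x)\La^{-s},\qquad \phi_0=0 .
\]

\section{An exact solution for complex parameter}

Let $R$ be large, to be increased when necessary, and define
\[
\Omega=\bigl\{|\La|>R:\ \Re\La<0\ \text{ or }\ |\Im\La|>\tfrac12\bigr\},\qquad
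\Sigma=\{\Re\La\ge R,\ |\Im\La|\le2\}.
\]
Let $\|\cdot\|$ be the $\ell^2$ norm of the Taylor coefficients at $x=0$.

\begin{Lemma}\label{exact}
There is a solution $h=h_*(\La)$, $v=\sum_jv_jx^j$ of \eqref{veq} which is holomorphic in $\La\in\Omega$ and symmetric under complex conjugation. It has parity $\ep$ and $v_m=1$, and for each fixed $n$
\[
h_*-h_n=O(\La^{-n}),\qquad \Bigl\|v-\sum_{s<n}p_s\La^{-s}\Bigr\|=O(\La^{-n}).
\]
The expansion of $v$ and its first $x$-derivative also holds uniformly for $0\le x\le1$.
\end{Lemma}

\begin{proof}
Let $J_L$ be the section of $J$ on the monomials of parity $\ep$ and degree at most $L$. Put
\[
h=(2m+1)\La+\delta,\qquad |\delta-c_0|\le1,\qquad T=2\La(X-m)-J_L-\delta .
\]
Deleting row and column $m$ from $T$ leaves a matrix $T_0$ with two diagonal blocks. The block with $j<m$ has fixed size, and its inverse is $O(\La^{-1})$. For a unit vector $f$ in the block with $j>m$ we have $|\Im\langle Tf,f\rangle|\ge4|\Im\La|-1$. If $\Re\La<0$ we also have $\Re\langle Tf,f\rangle\le4\Re\La+C$. Hence $\|T_0^{-1}\|\le1$ in $\Omega$, for all $L$.

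The vector $r=(J+c_0)x^m$ is a combination of $x^{m\pm2}$. Applying $T_0^{-1}$ to $T_0x^{m\pm2}=\pm4\La x^{m\pm2}+O(1)$ shows that $T_0^{-1}r=O(\La^{-1})$. Now $v=x^m+T_0^{-1}r$ satisfies $Tv=0$ precisely when
\[
\delta=c_0-r^{\mathsf T}T_0^{-1}r .
\]
By Rouch\'e's theorem this has exactly one root in the disc, and the root is holomorphic in $\La$.

Let $v^{(n)}=\sum_{s\le n}p_s\La^{-s}$. For large $L$, \eqref{rec} gives $Tv^{(n)}=(h_n-h)v^{(n)}+O(\La^{-n})$. We have $v^{\mathsf T}T=0$ and $v^{\mathsf T}v^{(n)}=1+O(\La^{-1})$, so $h-h_n=O(\La^{-n})$. The difference $v-v^{(n)}$ has no term $x^m$, so $T_0(v-v^{(n)})=O(\La^{-n})$, and therefore $\|v-v^{(n)}\|=O(\La^{-n})$. These bounds are uniform in $L$. By Montel's theorem we may let $L\to\infty$ along a subsequence, and the limit has the stated properties.

For $0\le x\le1-|\La|^{-1}$, the Cauchy--Schwarz inequality bounds $v-v^{(n)}$ and its derivative by $O(\La^{2-n})$. The difference satisfies \eqref{veq} up to a term $O(\La^{-n})$, and the coefficients of that equation are $O(\La)$. So Gronwall's inequality extends the bound to $x=1$. Since $n$ is arbitrary, the last assertion follows.
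\end{proof}

The corresponding solutions of \eqref{lame}, with $h=h_*$, are
\[
u(z)=e^{-\La\xi}(x')^{1/2}v(x),\qquad \tu(z)=u(2K-z).
\]
We have $u(-z)=\ep u(z)$, and by \eqref{xfacts}
\begin{equation}\label{forms}
u^2\,dz=e^{-2\La\xi}v(x)^2\,dx,\qquad u\tu\,dz=e^{-S\La}\,v(x)v(1/x)\,\frac{dx}x .
\end{equation}
Define
\[
I=\int_0^Ku^2\,dz,\qquad D=u\tu'-u'\tu=-2u(K)u'(K),\qquad P=\sum_jv_j^2 .
\]
In $\Omega\cap\Sigma$, Lemma~\ref{exact} and Laplace's method give complete expansions
\begin{equation}\label{IDP}
\hat I=\sqrt{\frac\pi2}\,m!\Bigl(\frac{k'^2}{8\La}\Bigr)^{m+1/2}(1+\cdots),\qquad
\hat D=2\La e^{-S\La}(1+\cdots),\qquad \hat P=1+\cdots
\end{equation}
for these quantities, where the dots are series in $\La^{-1}$. To obtain the leading term of $\hat I$, put $x=\eta t$ with $\eta^2=\alpha/(2\La)$. To leading order $2\La\xi$ is then $t^2/2$, and by \eqref{lowest} $v$ is $\eta^m\mathrm{He}_m(t)$.

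\section{Identification of the eigenvalues}

\subsection*{The discriminant at $h_*$}

\begin{Lemma}\label{key}
In $\Omega\cap\Sigma$, with $\nu=\La/k-\frac12$,
\begin{align}
\Delta(h_*,\La)&=\ep\pi\cot(\pi\nu)\,e^{-S\La}\,\frac PI\,\bigl(1+O^*(e^{-S\La})\bigr),\label{gam}\\
\Delta_h(h_*,\La)&=-2\ep\,\frac ID\,\bigl(1+O^*(e^{-S\La})\bigr).\label{Dh}
\end{align}
\end{Lemma}

\begin{proof}
By conjugation we may assume $\Im\La<-\frac12$. Put $\gamma=\Delta(h_*,\La)$. Since $D\ne0$, the solutions $u$ and $\tu$ form a basis. Translation by $2K$ sends $\tu$ to $\ep u$, and has trace $\gamma$ and determinant $1$. Therefore
\begin{equation}\label{refl}
\tu(-z)=u(z+2K)=\gamma u(z)-\ep\tu(z).
\end{equation}

We continue the solutions into the strip $0\le\Re z\le2K$, omitting the poles on its edges. The function $v$ is holomorphic on the closed unit disc, because $Q$ has no zero on the circle. As $z$ goes from $K$ to $K+2iK'$, the point $x=e^{i\vartheta}$ describes the upper half circle, and
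\begin{equation}\label{circle}
\xi=\frac S2+i\int_0^\vartheta\frac{dt}{\cos^2t+k^2\sin^2t}.
\end{equation}
So $\xi$ increases by $i\pi/k$, the factor $(x')^{1/2}$ is multiplied by $i$, and $v$ is multiplied by $\ep$. Hence in the strip
\[
u(z+2iK')=\rho u(z),\qquad \tu(z+2iK')=\rho^{-1}\tu(z),\qquad \rho=\ep e^{-i\pi\nu},\qquad |\rho|^2\le e^{-\pi}.
\]
By \eqref{forms} and Parseval's identity,
\begin{equation}\label{pars}
\int_K^{K+2iK'}u\tu\,dz=i\pi e^{-S\La}P .
\end{equation}

Put $\lambda_0=\ep\gamma/(1+\rho^2)$ and $f=\tu-\lambda_0u$. For $z$ between $0$ and $iK'$, the relations above give
\[
u(2iK'-z)=e^{-i\pi\nu}u(z),\qquad f(2iK'-z)=e^{i\pi(\nu+1)}f(z).
\]
The left sides are reached by a positive half turn about the pole $iK'$. The Frobenius solutions at this pole are $(z-iK')^{-\nu}$ and $(z-iK')^{\nu+1}$ times even functions of $z-iK'$. Their multipliers under the half turn are distinct, because $\nu$ is not real. So $u$ and $f$ are these two solutions, and $uf$ is holomorphic and odd about $iK'$. Thus
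\[
\int_0^{2iK'}uf\,dz=0 .
\]
Deform the path to $0\to K\to K+2iK'\to2iK'$. The horizontal sides cancel for $u\tu$, which is periodic. We obtain the exact identity
\begin{equation}\label{identity}
i\pi e^{-S\La}P=\frac{\ep\gamma}{1+\rho^2}\Bigl((1-\rho^2)I+\int_K^{K+2iK'}u^2\,dz\Bigr).
\end{equation}
On the vertical side $|e^{-2\La\xi}|\le|e^{-S\La}|$, by \eqref{circle}. So the last integral is $O(e^{-S\La}\|v\|^2)$. Since $(1+\rho^2)/(1-\rho^2)=-i\cot\pi\nu$, this proves \eqref{gam}. In particular $\gamma=O^*(e^{-S\La})$.

By \eqref{refl}, we may take in \eqref{disc}
\begin{equation}\label{w2}
w_1=u,\qquad w_2=\bigl(\tu-\tfrac12\ep\gamma u\bigr)/D .
\end{equation}
By \eqref{lowest}, $|u(0)|+|u'(0)|$ has the exact order $|\La|^{-\lfloor m/2\rfloor}$. The initial data of $w_2$ are therefore $O^*(1)$, and Lemma~\ref{growth} gives $w_2=O^*(e^{\La\xi})$ on $[0,2K]$. With the initial data held fixed, variation of parameters gives
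\begin{equation}\label{varpar}
\partial_hw_j(z)=w_1(z)\int_0^zw_2w_j\,dt-w_2(z)\int_0^zw_1w_j\,dt .
\end{equation}
Inserting this in the derivative of \eqref{disc}, we find
\[
\Delta_h=4\ep\Bigl((w_1w_1')(K)\int_0^Kw_2^2\,dz-(w_2w_2')(K)\,I\Bigr)
=-2\ep\Bigl(D\int_0^Kw_2^2\,dz+\bigl(1-\tfrac14\gamma^2\bigr)\frac ID\Bigr).
\]
The first term in the last bracket is $O^*(1)$, which proves \eqref{Dh}.
\end{proof}

The same path gives an identity between formal series,
\begin{equation}\label{dm}
\hat D=e^{-S\La}\hat P\,\partial_m\hat h .
\end{equation}
To see this, let $u$ denote the formal solution for the moment, and let $\dot u=\partial_mu$. Then
\[
(\tu\dot u'-\tu'\dot u)'=-(\partial_m\hat h)\,u\tu .
\]
The series $\dot u-u\ln x$ has the same multiplier $\rho$ as $u$. So the bracket on the left equals $-\hat D\ln x$ plus a series of period $2iK'$. Integrating from $K$ to $K+2iK'$ and using \eqref{pars} gives \eqref{dm}.

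\subsection*{The band}

Let $W=b_\nu^{m+1}-a_\nu^m$ be the band width, and put $\hat W=2\hat D/\hat I$. This is the usual Herring formula for a splitting.

\begin{Proposition}\label{band}
There is a holomorphic function $H(\La)=(2m+1)\La+O(1)$ on $\Sigma$ with $\Delta(H,\La)=0$. In $\Omega\cap\Sigma$,
\begin{equation}\label{jump}
H-h_*=\frac\pi2\cot(\pi\nu)\,e^{-S\La}\,\frac{PD}{I^2}\,\bigl(1+O^*(e^{-S\La})\bigr).
\end{equation}
For real $\La\to\infty$, the width $W$ has the asymptotic expansion $\hat W$, and
\begin{equation}\label{edges}
a_\nu^m=H-\tfrac12W+O^*(e^{-2S\La}),\qquad b_\nu^{m+1}=H+\tfrac12W+O^*(e^{-2S\La}).
\end{equation}
\end{Proposition}

\begin{proof}
Put $G(h)=\La^{m+3/2}e^{-S\La}\Delta(h,\La)$. By Lemma~\ref{growth} there is an integer $\sigma\ge0$ such that $G$, $G_h$ and $G_{hh}$ are $O(\La^\sigma)$ for $\La\in\Sigma$ and $|h-h_1|\le1$. Take $n=2\sigma+2$. On the two edges of $\Sigma$, Lemmas~\ref{exact} and~\ref{key} give
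\[
G(h_n)=O(\La^{-\sigma-2}),\qquad G_h(h_n)=A+O(\La^{-1}),
\]
where $A$ is a constant bounded away from zero. By the Phragm\'en--Lindel\"of principle these estimates hold throughout $\Sigma$.

Hence $G_h=A+O(\La^{-1})$ on the disc $|h-h_n|\le|\La|^{-\sigma-1}$. By Rouch\'e's theorem, each of the equations $\Delta=0$, $\Delta=2$ and $\Delta=-2$ has exactly one root in this disc. The roots are simple and holomorphic in $\La$, and they are real for real $\La$. Let $H$ be the first of them.

In $\Omega\cap\Sigma$ the disc contains $h_*$. Taylor's formula gives
\[
H-h_*=-\frac{\Delta(h_*,\La)}{\Delta_h(h_*,\La)}\bigl(1+O^*(e^{-2S\La})\bigr),
\]
which is \eqref{jump}. In the same way the other two roots are $H\pm2/\Delta_h(H,\La)+O^*(e^{-2S\La})$. By \eqref{Dh}, $4/\Delta_h(H,\La)$ has the expansion $-\ep\hat W$ on the edges of $\Sigma$. Since $1/G_h(H)$ is bounded, this expansion holds in all of $\Sigma$.

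For real $\La$, each of these two roots equals exactly one of the eigenvalues $a_\nu^j$, $b_\nu^{j+1}$. By continuity its label does not change with $\La$. Both roots are asymptotic to $(2m+1)\La$, so \eqref{ood} shows that $j=m$. The smaller root is $a_\nu^m$.
\end{proof}

\section{An interlude: Cauchy integrals}

The next lemma is a form of the Cauchy--Heine argument. Let $B$ be the square $|\Re\La|,|\Im\La|\le2R$. Let $L_\pm$ be the half-lines $\Re\La\ge2R$, $\Im\La=\pm1$, and put $\mathcal C=\partial B\cup L_+\cup L_-$. Suppose that $F$ is holomorphic in $\Omega$ and $F_0$ is holomorphic in $\Sigma$. Define $\Phi$ to be $0$ in $B$, to be $F_0$ between the half-lines, and to be $F$ elsewhere.

\begin{Lemma}\label{cauchy}
Suppose that $\Phi=O^*(1)$, and that $F_0-F=O(\La^re^{-\chi\La})$ on $L_\pm$, where $r\ge0$ is fixed and $0<\chi\le2S$.

\emph{(a)} There are coefficients $f_s$, vanishing for large negative $s$, such that for all $n\ge1$
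\[
|f_n|\le C\,\frac{\Gamma(n+r)}{\chi^{n+r}},\qquad
\Bigl|\Phi(\La)-\sum_{s<n}f_s\La^{-s}\Bigr|\le C\,\frac{\Gamma(n+r+1)}{\chi^{n+r+1}|\La|^n}.
\]
Here $\La$ is any point outside $B$ at distance at least $1$ from $\mathcal C$, and $C$ is independent of $n$ and $\chi$.

\emph{(b)} Suppose that on $L_\pm$, for a fixed $M$,
\[
F_0-F=\cot(\pi\nu)\La^re^{-\chi\La}\Bigl(\sum_{j<M}d_j\La^{-j}+O(\La^{-M})\Bigr).
\]
Then as $s\to\infty$, uniformly for $\chi$ bounded away from zero,
\[
f_s=-\frac1\pi\sum_{j<M}d_j\frac{\Gamma(s+r-j)}{\chi^{s+r-j}}+O\Bigl(\frac{\Gamma(s+r-M)}{\chi^s}\Bigr).
\]
\end{Lemma}

\begin{proof}
Orient $\mathcal C$, with $L_\pm$ pointing to the right, and let $\psi$ be the value of $\Phi$ on the left minus its value on the right. Thus $\psi=\mp(F_0-F)$ on $L_\pm$. Apply Cauchy's formula to $\La^{-p}\Phi$, with $p$ a large integer, and expand the kernel. This gives
\begin{equation}\label{CH}
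f_s=-\frac1{2\pi i}\int_{\mathcal C}\zeta^{s-1}\psi\,d\zeta\quad(s>-p),\qquad
\Phi(\La)-\sum_{s<n}f_s\La^{-s}=\frac{\La^{1-n}}{2\pi i}\int_{\mathcal C}\frac{\zeta^{n-1}\psi}{\zeta-\La}\,d\zeta .
\end{equation}
We have $|\La|/|\zeta-\La|\le1+|\zeta|$ on $\mathcal C$, and $|\zeta|\le1+\Re\zeta$ on $L_\pm$. Moreover
\[
\int_0^\infty(1+t)^{a-1}e^{-\chi t}\,dt\le e^\chi\,\Gamma(a)\chi^{-a}\qquad(a>0).
\]
The square contributes only $O((3R)^n)$ to the integrals of $|\zeta^n\psi|$. This proves (a).

For (b), the term $O(\La^{-M})$ is estimated in the same way. In the other terms write $\cot\pi\nu=\mp i+O(e^{-2\pi|\Im\zeta|})$ for $\pm\Im\zeta\ge1$. The constants $\mp i$ give the stated sum, because
\[
\int_{L_\pm}\zeta^{a-1}e^{-\chi\zeta}\,d\zeta=\Gamma(a)\chi^{-a}+O\bigl((3R)^a\bigr).
\]
For the rest, rotate $L_\pm$ about its end point through the angle $\pm\arctan(2\pi/\chi)$. The resulting integrals are $O\bigl(\Gamma(s+r)(\chi^2+4\pi^2)^{-s/2}\bigr)$, which is absorbed in the error term.
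\end{proof}

\section{Error analysis for the eigenvalue expansions}

Define $\omega_j$ by
\begin{equation}\label{omega}
\frac{\hat W^2}{\partial_m\hat h}=\La^{2m+2}e^{-2S\La}\sum_{j\ge0}\omega_j\La^{-j},\qquad\text{so that}\qquad
\omega_0=\frac{16}{\pi\,m!^2}\Bigl(\frac8{k'^2}\Bigr)^{2m+1}.
\end{equation}
The width $W$ has the exact order $\La^{m+3/2}e^{-S\La}$, by \eqref{IDP} and Proposition~\ref{band}.

\begin{Theorem}\label{thmE}
\emph{(i)} For each fixed $M$, as $s\to\infty$,
\[
c_s=-\frac18\sum_{j<M}\omega_j\frac{\Gamma(s+2m+2-j)}{(2S)^{s+2m+2-j}}+O\Bigl(\frac{\Gamma(s+2m+2-M)}{(2S)^s}\Bigr).
\]

\emph{(ii)} For $\La\ge\La_0$ and $N=\lfloor2S\La\rfloor$,
\[
\tfrac12\bigl(a_\nu^m+b_\nu^{m+1}\bigr)=h_N+O^*(e^{-2S\La}).
\]

\emph{(iii)} Put $e_n=\max\bigl(|a_\nu^m-h_n|,|b_\nu^{m+1}-h_n|\bigr)$ and $T_n=\Gamma(n+2m+2)(2S\La)^{-n}$. There are constants $C$ and $n_0$, independent of $n$ and $\La\ge\La_0$, such that
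\[
e_n\le C(T_n+W)\quad\text{for all }n\ge1,\qquad e_n\ge C^{-1}(T_n+W)\quad\text{for }n_0\le n\le N .
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{cauchy} with $F=h_*$, $F_0=H$, $\chi=2S$ and $r=2m+2$. Letting $\La\to i\infty$ and using Lemma~\ref{exact} shows that $f_s=c_s$ for $s\ge0$. By \eqref{jump} and \eqref{dm}, the difference $H-h_*$ has the expansion $\frac\pi8\cot(\pi\nu)\hat W^2/\partial_m\hat h$. So part (b) of the lemma gives (i). Part (a) and Stirling's formula give $H-h_N=O^*(e^{-2S\La})$, and (ii) follows from \eqref{edges}.

By (ii),
\[
e_n=|h_N-h_n|+\tfrac12W+O^*(e^{-2S\La}),
\]
and the last term is $o(W)$. By (i), $|c_s|\La^{-s}\le CT_s$. The ratio $T_{s+1}/T_s$ is at most $\frac23$ for $s<N/2$, and at least $\frac43$ for $s>3N/2$. So the terms of $h_N-h_n$ in these two ranges add up to $O(T_n)$. For $N/2\le s\le3N/2$, Stirling's formula gives $T_s=O(e^{-3S\La/2})$, and these terms add up to $o(W)$. This proves the upper bound.

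For $s\ge n_0$ we have $-c_s\La^{-s}\ge T_s/C$, again by (i). Hence $|h_N-h_n|\ge T_n/C$ for $n_0\le n<N$. Since $T_N=o(W)$, the lower bound follows.
\end{proof}

The theorem also holds for the series \eqref{ood}, with $\kappa$ and $2\mu_{s+1}$ in place of $\La$ and $c_s$. Indeed $\La=\kappa+O(\kappa^{-1})$ is holomorphic for large $\kappa$, and it maps the half-lines $\Im\kappa=\pm1$ into $\Omega\cap\Sigma$. So the proof of Lemma~\ref{cauchy} applies in the $\kappa$-plane. The $\omega_j$ are then defined by expanding \eqref{omega} in terms of $\kappa$, which does not change $\omega_0$.

\section{A related case: imaginary modulus}\label{ghost}

The coefficients $c_s$ are polynomials in $k^2$. For $k=i\ell$ the potential in \eqref{lame} is again real and periodic. After rescaling it is the potential $\mathrm{sd}^2$ of \cite{BDU}.

\begin{Theorem}\label{thmG}
Fix $\ell>0$, let $k^2=-\ell^2$, and put $S=(2/\ell)\arctan\ell$ and $S_G=S-\pi/\ell<0$. With $\omega_0$ as in \eqref{omega}, as $s\to\infty$,
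\[
c_s=-\frac{\omega_0}8\,\Gamma(s+2m+2)\left(\frac{1+O(1/s)}{(2S)^{s+2m+2}}-\frac{1+O(1/s)}{(2S_G)^{s+2m+2}}\right).
\]
\end{Theorem}

\begin{proof}
Put $d=\max(1,\ell^2)$. We now take $\Omega=\{|\La|>R,\ |\Im\La|>d/2\}$, and multiply the widths of $\Sigma$ and of the strip between $L_\pm$ by $d$. Lemma~\ref{exact} remains valid, since the lower bound for $J$ was used only near the negative axis. All arguments with real $z$ remain valid, since $Q>0$ for real $x$. Only \eqref{gam} needs a new proof.

Let $\La\in\Omega\cap\Sigma$ with $\Im\La<0$. The zeros of $Q$ are now $\pm x_1$ and $\pm\bar x_1$, where $x_1=e^{i\vartheta_1}$, $\cot\vartheta_1=\ell$ and $0<\vartheta_1<\pi/2$. We regard all solutions as holomorphic functions of $x$ in the open unit disc.

Near $\pm x_1$ we have $\xi=(2k)^{-1}\ln(x\mp x_1)+O(1)$. The exponents of \eqref{veq} are $0$ and $\La/k$ at $\pm x_1$, and they are $0$ and $-\La/k$ at $\pm\bar x_1$. Here $\La/k$ is not real, and $\Re(\La/k)<-\frac12$. Since $|v(x)|\le\|v\|(1-|x|^2)^{-1/2}$, it follows that $v$ is holomorphic at $\pm x_1$ and bounded at $\pm\bar x_1$. These local forms and \eqref{forms} show that $u\tu\,dz/dx$ is bounded near $\pm x_1$ and $\bar x_1$, and that $u^2\,dz/dx$ is bounded near $x_1$.

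By \eqref{refl}, $(u\tu)(z)+(u\tu)(-z)=\ep\gamma u(z)^2$. Integrating along a radius gives
\[
\ep\gamma\int_{x=0}^{x_1}u^2\,dz=\int_{x=-x_1}^{x_1}u\tu\,dz .
\]
On the right, move the path to the half circle through $x=1$. The second formula in \eqref{forms} holds along all of it, because $v(1/x)$ is holomorphic at $\bar x_1$. So the right side is $i\pi e^{-S\La}P$. On the left, go from $0$ to $1$ and then along the circle. By \eqref{circle} the integral is $I+O(e^{-S\La})$. Thus \eqref{gam} holds with $\cot\pi\nu$ replaced by $\mp i$ for $\pm\Im\La>0$. The proof of Proposition~\ref{band} now gives $H$ and \eqref{jump}, with the same replacement.

Next, replace $x$ by $ix$ and divide \eqref{veq} by $k^2$. By \eqref{Jmat}, this gives the same equation with
\[
(k^2,\La,h)\quad\text{replaced by}\quad(k^{-2},\La/k^2,h/k^2).
\]
After multiplication by a constant, the transformed solution has all the properties in Lemma~\ref{exact}, and these are all that we used. So we obtain a second function like $H$, defined in a half-strip about the negative $\La$-axis.

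Formula \eqref{CH} now holds with four half-lines. As in Lemma~\ref{cauchy}(b), the right pair gives the first term of the theorem. The left pair gives $k^{2s+2}$ times the corresponding term for $k^{-2}$. For that parameter, $S$ becomes $k^2S_G$ and $\omega_0$ becomes $(-k^2)^{2m+1}\omega_0$. This is the second term.
\end{proof}

As before, $\kappa$ may be used in place of $\La$. The transformation in the proof also shows that $c_s(k^2)=k^{2s+2}c_s(k^{-2})$. Together with the limit $k\to0$, Theorems~\ref{thmE} and~\ref{thmG} therefore give the late terms for every real $k^2\ne1$. At $k^2=1$ the matrix $J$ is diagonal and the series terminates.

\part{The functions}

\section{Error analysis for a single wave}

We return to $0<k\le k_0$. For $h=(2m+1)\La+O(1)$, let $U(z;h)$ be the solution of \eqref{lame} of parity $\ep$ for which the associated solution of \eqref{veq} has $v_m=1$. By \eqref{Jmat}, the ratios $v_{j+2}/v_j$ with $j<m$ and $j\equiv m\pmod2$ have the exact order $\La$. So $U$ is well defined and holomorphic in $h$, and its initial data are bounded. We have $u=U(\cdot\,;h_*)$, and we put $u_0=U(\cdot\,;H)$.

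\begin{Proposition}\label{wave}
Put $\chi=2S-2\xi(z)$. For $\La\ge\La_0$ we have $u_0=O^*(e^{-\La\xi})$ on $[0,2K]$. There is a constant $\sigma$ such that for $0\le z<2K$ and all $n\ge1$,
\begin{equation}\label{crude}
\bigl|(x')^{1/2}p_n(x)\bigr|+\La^ne^{\La\xi}\,|u_0(z)-\phi_n(z)|\le C\,\frac{\Gamma(n+\sigma)}{\chi^{n+\sigma}} .
\end{equation}
Uniformly for $z$ in compact subsets of $(0,2K)$, as $s\to\infty$,
\begin{equation}\label{latep}
p_s(x)=\frac{(8/k'^2)^{m+1/2}}{\sqrt{2\pi}\,m!\,x^{m+1}}\,\frac{\Gamma(s+m+\frac12)}{\chi^{s+m+1/2}}\,\bigl(1+O(1/s)\bigr).
\end{equation}
\end{Proposition}

\begin{proof}
Put $F=e^{\La\xi}u$ and $F_0=e^{\La\xi}u_0$. Both are of exponential type in $\La$. By \eqref{jump} and Lemma~\ref{growth},
\begin{equation}\label{Fjump}
F_0-F=O^*(e^{-\chi\La})\qquad\text{in }\Omega\cap\Sigma,
\end{equation}
and the same holds for the $z$-derivative.

We claim that $F=O^*(1)$ in $\Omega\cap\Sigma$. For $z\le K$ this follows from Lemma~\ref{exact}. For $z\ge K$ we use \eqref{w2}:
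\[
u(z)=D\,w_2(2K-z)+\tfrac12\ep\gamma\,u(2K-z)=O^*(e^{-\La\xi}).
\]
For $\Re\La\le0$, Lemma~\ref{growth} also gives $F=O^*(1)$. The Phragm\'en--Lindel\"of principle extends this bound to the two quadrants between the imaginary axis and $L_\pm$. With \eqref{Fjump} it also gives $F_0=O^*(1)$ in $\Sigma$. So Lemma~\ref{cauchy}(a) applies, uniformly in $z$.

By Lemma~\ref{exact}, the coefficients are $f_s=(x')^{1/2}p_s(x)$ for $z\le K$, with $f_s=0$ for $s<0$. For complex $z$ near a real point $z_0<2K$, Gronwall's inequality shows that \eqref{Fjump} at $z_0$ persists with an extra factor $e^{C|\La||z-z_0|}$. The integrals \eqref{CH} for $f_s$ are therefore analytic on $[0,2K)$, and the identification holds on this whole interval. This proves \eqref{crude}.

Now let $z$ lie in a compact subset of $(0,2K)$. Lemma~\ref{cauchy}(a) gives $F=(x')^{1/2}x^m+O(\La^{-1})$ on the edges of $\Sigma$. By \eqref{Fjump} and the Phragm\'en--Lindel\"of principle, this holds for $F_0$ in $\Sigma$, and hence for $F$ on $L_\pm$. Applying it at the point $2K-z$, we get on $L_\pm$
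\[
\tu=e^{-\La(S-\xi)}(x')^{1/2}x^{-m-1}\bigl(1+O(\La^{-1})\bigr).
\]
By \eqref{varpar} and \eqref{w2},
\[
\partial_hU(z;h_*)=O^*(1)\,u-\frac{\tu}{D}\int_0^zu^2\,dt ,
\]
where the first term includes the change in the initial data. The integral differs from $I$ by an exponentially small amount. Taylor's formula in $h$ and \eqref{jump} now give
\[
F_0-F=-\frac\pi{2I}\cot(\pi\nu)\,e^{-\chi\La}(x')^{1/2}x^{-m-1}\bigl(1+O(\La^{-1})\bigr).
\]
Lemma~\ref{cauchy}(b) and \eqref{IDP} give \eqref{latep}.
\end{proof}

\section{Identification of the Lam\'e functions}

Near $z=K$ the wave coming from the next well is as large as the main wave, so both must be kept. For $n\ge1$ and $0\le z\le K$, put $n'=\min(n,\lfloor2\La\xi\rfloor)$.

\begin{Theorem}\label{thmF}
For $\La\ge\La_0$ there are positive numbers $C^\pm$, independent of $n$ and $z$, such that
\begin{align*}
\Ec_\nu^m(z,k^2)&=C^+\bigl(\phi_n(z)+\phi_{n'}(2K-z)+e^{-\La\xi}E_n^+(z)\bigr),\\
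\Es_\nu^{m+1}(z,k^2)&=C^-\bigl(\phi_n(z)-\phi_{n'}(2K-z)+e^{-\La\xi}E_n^-(z)\bigr),
\end{align*}
where the following estimates hold uniformly for $0\le z\le K$.

\emph{(i)} For $N=\lfloor S\La\rfloor$ we have $E_N^\pm=O^*(e^{-S\La})$.

\emph{(ii)} Fix $0<\theta<1$, and allow $C$ and $\La_0$ to depend on $\theta$. For $1\le n\le\theta S\La$,
\[
|E_n^\pm(z)|\le CV_n,\qquad V_n=\frac{\Gamma(n+m+\frac12)}{(S\La)^n}.
\]
If also $n\ge n_0$, then $E_n^+(K)\ge C^{-1}V_n$.

Both $(C^\pm)^{-2}$ have the complete expansion obtained by applying Laplace's method to $\frac4\pi\int_0^K\dn z\,\phi_n^2\,dz$ with $n$ arbitrarily large.
\end{Theorem}

\begin{proof}
Put $\tu_0(z)=u_0(2K-z)$. Let $Y^+$ and $Y^-$ be the solutions with $h=a_\nu^m$ and $h=b_\nu^{m+1}$ which have the same initial data at $K$ as $u_0+\tu_0$ and $u_0-\tu_0$. These data are $(2u_0(K),0)$ and $(0,2u_0'(K))$. Lemma~\ref{exact}, \eqref{Fjump} and the Phragm\'en--Lindel\"of principle give
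\[
u_0(K)\sim e^{-S\La/2},\qquad u_0'(K)\sim-\La e^{-S\La/2}.
\]
Hence $\Ec_\nu^m=C^+Y^+$ and $\Es_\nu^{m+1}=C^-Y^-$ with $C^\pm>0$.

By \eqref{edges} both eigenvalues are $H+O^*(e^{-S\La})$. Lemma~\ref{growth}, applied from $K$ to $z$, then gives
\begin{equation}\label{Y}
Y^\pm=u_0\pm\tu_0+O^*\bigl(e^{-S\La-\La\xi}\bigr),\qquad 0\le z\le K .
\end{equation}
In particular $(Y^\pm)^2=u_0^2+O^*(e^{-S\La})$. The statement on $C^\pm$ follows from \eqref{norm} and \eqref{crude}.

For (i), we have $\chi\ge S$ on $[0,K]$. So \eqref{crude} and Stirling's formula give $u_0-\phi_N=O^*(e^{-S\La-\La\xi})$. At the point $2K-z$ the value of $\chi$ is $2\xi$, and $N'=\lfloor2\La\xi\rfloor$. If $N'\ge1$, then \eqref{crude} gives
\[
\tu_0(z)-\phi_{N'}(2K-z)=O^*\bigl(e^{-\La(S-\xi)}e^{-2\La\xi}\bigr)=O^*\bigl(e^{-S\La-\La\xi}\bigr).
\]
If $N'=0$, then $2\La\xi<1$, and the same bound follows from $\tu_0=O^*(e^{-\La(S-\xi)})$. With \eqref{Y} this proves (i).

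For (ii) we first show that $|E_s^\pm-E_{s+1}^\pm|\le CV_s$ for $s\ge1$. The main wave contributes $(x')^{1/2}p_s(x)\La^{-s}$ to this difference. This is $O(V_s)$ by \eqref{latep} for $z\ge K/2$. For $z\le K/2$ it is $O(V_s)$ by \eqref{crude}, because $\chi-S$ is then bounded away from zero.

The second wave contributes only if $s+1\le2\La\xi$. Put $t=2\xi/S\le1$. Its contribution carries the factor
\[
e^{-S\La(1-t)}t^{-s}\le e^{-S\La(1-t+t\ln t)}\le1 .
\]
For $z\ge K/2$ the rest of it is $O(V_s)$, by \eqref{latep} at $2K-z$. For $z\le K/2$ the rest is $O^*(V_s)$ by \eqref{crude}, and the displayed factor is exponentially small. This proves the claim.

Now sum over $n\le s<N$. The terms $V_s$ decrease geometrically for $s\le\frac12(1+\theta)S\La$. By Stirling's formula the later terms, and $E_N^\pm$, are exponentially smaller than $V_n$. This gives the upper bound. Finally,
\[
E_n^+(K)=2\sum_{s=n}^{N-1}p_s(1)\La^{-s}+E_N^+(K).
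\]
By \eqref{latep} all terms of the sum are positive when $n\ge n_0$, and the first is at least $V_n/C$.
\end{proof}

\section{Summary of results for the Lam\'e functions and their eigenvalues}

Theorems~\ref{thmE} and~\ref{thmF} give the errors in the two expansions up to constant factors. The first coefficients from \eqref{rec} are
\begin{gather*}
c_0=-\frac{1+k^2}4(2m^2+2m+1),\qquad c_1=-\frac{k'^4}{16}(2m+1)(m^2+m+1),\\
p_0=x^m,\qquad p_1=\frac{k'^2}{16}\bigl((m+1)(m+2)x^{m+2}-m(m-1)x^{m-2}\bigr).
\end{gather*}
After conversion to $\kappa$, the values of $c_0$ and $c_1$ agree with $\mu_1$ and $\mu_2$ in \cite[\S12]{OOD}.

The first correction in $\hat I$ comes from the quartic term of $\xi$, and gives the factor $1+3\beta(2m^2+2m+1)/(8\La)$. With \eqref{dm} we obtain
\begin{gather*}
W=\frac{8\La e^{-S\La}}{\sqrt{2\pi}\,m!}\Bigl(\frac{8\La}{k'^2}\Bigr)^{m+1/2}\Bigl(1-\frac{(1+k^2)(6m^2+14m+7)}{16\La}+O(\La^{-2})\Bigr),\\
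\frac{\omega_1}{\omega_0}=-\frac{(1+k^2)(6m^2+10m+5)}8,\qquad
(C^\pm)^2\sim\frac{\sqrt{\pi/2}}{2\,m!}\Bigl(\frac{8\La}{k'^2}\Bigr)^{m+1/2}.
\end{gather*}

We have not computed numerical values for the constants in the error bounds, nor the exponents hidden in $O^*$. We make no claim of uniformity as $m\to\infty$ or $k\to1$.

\section{A special case: Mathieu functions}

Let $k\to0$ with $\La=2\sqrt q$ fixed. Our constants are uniform in this limit, and the eigenvalues, eigenfunctions and coefficients all converge. The numbers $C^\pm$ converge along a subsequence. A jump of one unit in $n'$ changes $E_n^\pm$ only by $O^*(e^{-S\La})$.

Hence Theorems~\ref{thmE} and~\ref{thmF} hold for the eigenvalues $a_m+2q$ and $b_{m+1}+2q$ of \eqref{mathieu}, and for the functions $\ce_m(\frac\pi2-z)$ and $\se_{m+1}(\frac\pi2-z)$ on $0\le z\le\frac\pi2$. Here $S=2$ and
\[
\phi_n(z)=\frac{e^{-\La(1-\cos z)}}{\sqrt2\,\cos(z/2)}\sum_{s<n}\frac{p_s(\tan(z/2))}{\La^s},
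\]
which is an expansion of Goldstein's type. The late coefficients are
\[
c_s=-\frac{4^m}{\pi\,m!^2}\,\frac{\Gamma(s+2m+2)}{4^s}\Bigl(1-\frac{6m^2+10m+5}{2(s+2m+1)}+O(s^{-2})\Bigr).
\]
With $\lfloor8\sqrt q\rfloor$ terms, the series gives $\frac12(a_m+b_{m+1})$ with an error of order $e^{-8\sqrt q}$, up to a power of $q$.

As a check, take $m=0$ and $s=5$. The two terms displayed give about $-0.131$, while \cite[(28.8.1)]{DLMF} gives $c_5=-3961/32768\approx-0.121$. At $k=0$ our formula for $W$ agrees with \cite[(28.8.2)]{DLMF}.

\end{document}
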